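\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newcommand{\defi}[1]{{\upshape\sffamily #1}}
\newcommand{\w}{\underline{w}}
\newcommand{\uC}{\underline{C}}
\newcommand{\BP}{\mathfrak{BP}}
\newcommand{\eps}{\varepsilon}
\newcommand{\reg}{\operatorname{reg}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp feasibility criteria for partitioning problems]{Sharp feasibility criteria for partitioning problems of arbitrary multiplicity}
\author{Claude}
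\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 90C27, 05D99; Secondary 05E40}
\keywords{Partitioning problem, bin packing, feasibility criteria, regularity of powers}

\begin{abstract}
Given integer weights $w_1\geq\cdots\geq w_n$ and $d$ balls for each of them, we ask whether the balls fit into $n$ bins of given capacities, $d$ to a bin. Raicu showed that the obvious necessary inequalities become sufficient after adding explicit constants, provided that $d\geq n^3w_1(2n+w_1)$. We prove a criterion that is valid for every $d\geq 1$. It shows that Raicu's inequalities suffice as soon as $d>(n-2)(w_1-w_n-1)$, and this bound is the best possible for every $n\geq 3$ and every value of $w_1-w_n\geq 2$. We also determine exactly for which weights the constants in Raicu's inequalities are optimal; the answer to his question of whether they always are is negative. As an application we obtain a sharp stabilization bound for the regularity of the powers of an ideal generated by the permutations of a monomial.
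\end{abstract}

\maketitle

\section{Introduction}

In a high-multiplicity packing problem there are few kinds of items and many items of each kind. Much of the literature on such problems concerns algorithms (see \cite{HS,GR} and, recently, \cite{KK}). One may also ask for closed-form inequalities that guarantee a solution, as is done for the equal sum partition problem in \cite{HK}. This article concerns a criterion of the second kind, which Raicu proved in \cite{R1} and applied in \cite{R2} to the powers of symmetric monomial ideals. We remove its hypothesis that the multiplicity is large, and we settle when its constants can be improved.

Let $\w=(w_1\geq\cdots\geq w_n)$ be non-negative integer \defi{weights}, let $\uC=(C_1\geq\cdots\geq C_n)$ be integer \defi{capacities}, and let $d\geq 1$. Take $d$ balls of weight $w_i$ for every $i$. The \defi{partitioning problem} $\BP(d,\uC;\w)$ is \defi{feasible} if these $dn$ balls can be divided among $n$ bins so that the $i$-th bin receives exactly $d$ balls, of total weight at most $C_i$. We write $|\w|=w_1+\cdots+w_n$ and $\w^{\geq i}=(w_i,\dots,w_n)$, likewise for $\uC$, and we define the \defi{slacks}
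\[\sigma_i=|\uC^{\geq i}|-d\cdot|\w^{\geq i}|\qquad(i=1,\dots,n).\]
In a feasible problem every $\sigma_i$ is non-negative, since $d\cdot|\w^{\geq i}|$ is the least weight that $n-i+1$ bins can hold. To obtain sufficient conditions one needs correction terms.

\begin{definition}\label{def:b}
Let $v_0<v_1<\cdots<v_k$ be the distinct entries of $\w$, let $m_t$ be the multiplicity of $v_t$, and put $a_t=v_t-v_{t-1}$ and $W=w_1-w_n$. If $k\geq 1$ we let
\begin{align*}
b(\w)&=\sum_{t=1}^k m_{t-1}(a_t-1)+(m_k-1)(a_k-1),\\
b_d(\w)&=\max\bigl\{\,b(\w),\ (n-1)(W-1)-(k-2)-d\,\bigr\}.
\end{align*}
If $k=0$ we let $b(\w)=b_d(\w)=0$.
\end{definition}

The constant $b(\w)$ is that of \cite[Definition~1.4]{R1}. The main result of that paper, \cite[Theorem~1.7]{R1}, states that the conditions
\begin{equation}\label{eq:raicu}
\sigma_i\geq b(\w^{\geq i})\quad\text{for } i=1,\dots,n
\end{equation}
imply feasibility when $d\geq n^3w_1(2n+w_1)$, and that they cannot be relaxed if the weights are distinct. Raicu asks for the true order of magnitude of the bound on $d$ \cite[Problem~8.4]{R1}, and whether \eqref{eq:raicu} is optimal for all $\w$ \cite[Question~8.1]{R1}. We know of no later work on either question. The next example shows that the bound on $d$ has to grow with both $n$ and $W$.

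\begin{example}\label{ex:sharp}
Let $n\geq 3$, $W\geq 2$ and $1\leq d\leq (n-2)(W-1)$. Using exponents for repeated entries, take
\[\w=(W,1,0^{n-2}),\qquad \uC=\bigl(dW-1,(W-1)^{n-1}\bigr).\]
Only the first bin can take a ball of weight $W$, and it cannot take all $d$ of them, so the problem is infeasible. Nevertheless \eqref{eq:raicu} holds. Indeed $\sigma_i\geq 0=b(\w^{\geq i})=b_d(\w^{\geq i})$ for $i\geq 2$, and
\[\sigma_1=(n-1)(W-1)-d-1=b_d(\w)-1\geq W-2=b(\w).\]
\end{example}

Our main result says that this example is the worst one.

\begin{theorem}\label{thm:main}
Let $\w$, $\uC$ and $d\geq 1$ be arbitrary. The problem $\BP(d,\uC;\w)$ is feasible provided that
\begin{equation}\label{eq:main}
\sigma_i\geq b_d(\w^{\geq i})\quad\text{for every $i$ such that } C_i<d\cdot w_i.
\end{equation}
In particular, the conditions \eqref{eq:raicu} imply feasibility whenever
\begin{equation}\label{eq:threshold}
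d>(n-2)(W-1).
\end{equation}
The criterion is sharp in the following two senses.
\begin{enumerate}
\item[(a)] Let $\w=(W,1,0^{n-2})$ with $n\geq 3$ and $W\geq 2$. Then \eqref{eq:raicu} is insufficient for every $d$ that violates \eqref{eq:threshold}, and there is no $d$ for which $b_d(\w)$ can be lowered in \eqref{eq:main}.
\item[(b)] For every $\w$ and all $d\gg0$, none of the terms $b_d(\w^{\geq i})$ with $w_i>w_n$ can be lowered in \eqref{eq:main}.
\end{enumerate}
\end{theorem}

For \defi{balanced} weights, meaning that all $a_t$ equal $1$, the same method shows that the necessary conditions $\sigma_i\geq0$ are already sufficient when $d\geq n-1$ (Proposition~\ref{prop:balanced}).

As in \cite{R1}, we add the bins one at a time. A problem is called \defi{$j$-feasible} if it has a solution once the first $j$ capacities are ignored. The inductive step is the following extension of \cite[Theorem~1.10]{R1} to all $d$.

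\begin{theorem}\label{thm:step}
If $\BP(d,\uC;\w)$ is $1$-feasible and $\sigma_1\geq b_d(\w)$, then it is feasible.
\end{theorem}

Part (b) of Theorem~\ref{thm:main} does not answer the optimality question for \eqref{eq:raicu}. There all $n$ inequalities are imposed, and one of them may make up for relaxing another. Whether this happens depends on the arithmetic of consecutive differences $a_t$.

\begin{definition}\label{def:kappa}
For $1\leq t\leq k-2$ we let
\[
\kappa_t=\begin{cases}
\infty&\text{if } a_{t+2}=a_{t+1},\text{ or if } m_{t+1}=1\text{ and } a_{t+1}\mid a_{t+2};\\
a_{t+1}\lceil a_{t+2}/a_{t+1}\rceil&\text{if } m_{t+1}=1\text{ and } a_{t+1}\nmid a_{t+2};\\
a_{t+1}&\text{if } m_{t+1}\geq 2\text{ and } a_{t+2}\neq a_{t+1}.
\end{cases}
\]
We say that $t$ is \defi{obstructed} if $(m_t-1)(a_t-1)>m_t(\kappa_t-1)$. We write $J(\w)$ for the set of indices $i$ such that $w_i\geq v_{t+2}$ for some obstructed $t$.
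\end{definition}

\begin{theorem}\label{thm:optimal}
Fix $\w$. The following hold for all $d\gg 0$.
\begin{enumerate}
\item[(a)] The conditions \eqref{eq:raicu} still imply feasibility if $b(\w^{\geq i})$ is replaced by $b(\w^{\geq i})-1$ for all $i\in J(\w)$ simultaneously.
\item[(b)] If $i\notin J(\w)$ and $w_i>w_n$, then there is an infeasible problem with $\sigma_i=b(\w^{\geq i})-1$ that satisfies all the other inequalities in \eqref{eq:raicu}.
\end{enumerate}
\end{theorem}

Among the inequalities with $w_i=w_n$, the one with $i=n$ is necessary and implies the others. Hence \emph{the conditions \eqref{eq:raicu} are optimal, in the sense of \cite[Question~8.1]{R1}, if and only if no index $t$ is obstructed}. This contains the positive cases noted in \cite{R1}: distinct weights, $a_1\leq\cdots\leq a_k$, and $k\leq 2$. It also decides the test case proposed in \cite[Question~8.2]{R1}.

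\begin{example}\label{ex:test}
Let $\w=(10,9,9,6,6,0)$, for which the constants in \eqref{eq:raicu} are $(9,11,9,10,5,0)$. Here $(a_1,a_2,a_3)=(6,3,1)$, $m_1=m_2=2$ and $\kappa_1=3$. Since $5>4$, the index $t=1$ is obstructed, and the first constant can be lowered from $9$ to $8$. It cannot be lowered further. The capacities
\[\uC=(10d-4,\ 9d,\ 9d-1,\ 6d+5,\ 6d+2,\ 5)\]
have slacks $(7,11,11,12,7,5)$. The last bin must take all the balls of weight $0$, so the last three bins leave at least $1+2+5>7$ units unused, and the problem is infeasible.
\end{example}

Finally, let $I_{\w}$ be the ideal generated by all permutations of the monomial $x_1^{w_1}\cdots x_n^{w_n}$ in a polynomial ring in $n$ variables over a field. It is proved in \cite{R2} that the Castelnuovo--Mumford regularity of $I_{\w}^d$ equals $d|\w|+b(\w)$ for $d\gg 0$.

\begin{corollary}\label{cor:reg}
Suppose that $k\geq1$. For every $d\geq 1$ we have $\reg(I_{\w}^d)\leq d|\w|+b_d(\w)$, and equality holds for all $d$ when $\w=(W,1,0^{n-2})$ with $n\geq3$, $W\geq2$. If $d\geq n$ satisfies \eqref{eq:threshold}, then $\reg(I_{\w}^d)=d|\w|+b(\w)$.
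\end{corollary}

Several ingredients below come from \cite{R1}: the induction on bins, the idea of bounding the unused capacity bin by bin with the help of Hall's theorem, the swap in Lemma~\ref{lem:exchange}, and the simplest case of the construction in Section~\ref{subsec:construction}. The main new idea is to let the balls change their weights, while recording the resulting surplus. An extremal configuration of this relaxed problem takes the place of a long sequence of swaps, so no large reserve of balls is needed.

\bigskip
\noindent{\bf Organization.} Section~\ref{sec:strategy} sets up the relaxed problem and reduces Theorem~\ref{thm:step} to one estimate, which is proved in Sections~\ref{sec:local} and~\ref{sec:hall}. Section~\ref{sec:optimality} analyzes the problems with $\sigma_1=b(\w)-1$. The remaining statements of this introduction are deduced in Section~\ref{sec:criteria}, and Section~\ref{sec:open} describes what is left open.

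\section{Proof strategy for Theorem~\ref{thm:step}}\label{sec:strategy}

Subtracting $w_n$ from all weights and $dw_n$ from all capacities, we assume that $v_0=0$ and $v_k=W$. For $k\geq1$, the number $b(\w)$ is a sum of $n-1$ terms of the form $a_t-1$, in which every $t$ occurs. Therefore
\begin{equation}\label{eq:b-bounds}
W-k\leq b(\w)\leq b_d(\w)\leq (n-1)(W-1).
\end{equation}

We prove Theorem~\ref{thm:step} by induction on $k$. If $C_1\geq dW$ then the first capacity is no constraint, and $1$-feasibility is the same as feasibility. This covers $k=0$. If $k=1$ and $C_1<dW$, then $0\leq\lfloor C_j/W\rfloor<d$ for all $j$, and $\sigma_1\geq(n-1)(W-1)$ gives
\[\sum_{j=1}^n\left\lfloor \frac{C_j}{W}\right\rfloor\geq\frac{|\uC|-n(W-1)}{W}>dm_1-1.\]
So there is room for all the balls of weight $W$, and the problem is feasible. Until the end of Section~\ref{sec:hall} we assume that
\begin{equation}\label{eq:standing}
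k\geq 2,\text{ and $\BP(d,\uC;\w)$ is $1$-feasible but not feasible.}
\end{equation}
In particular all capacities are smaller than $dW$. We write
\[e=a_k,\qquad u=v_{k-1}=W-e,\qquad a_0=0.\]

\begin{definition}
A \defi{filling} places $d$ balls with weights in $\{v_0,\dots,v_k\}$ into each bin, respecting the capacities. The total number of balls of each weight is not prescribed. For a bin $A$, we let $n_t(A)$ be its number of balls of weight $v_t$, and we call its unused capacity $g(A)$ its \defi{gap}. We put $N_t=\sum_An_t(A)$ and define the \defi{surpluses}
\[z_t=\sum_{s\geq t}(N_s-dm_s),\]
so that $z_0=z_{k+1}=0$. The filling is \defi{admissible} if $z_t\geq0$ for all $t<k$, and its \defi{waste} is
\[F=\sum_Ag(A)+\sum_{t=1}^{k-1}a_tz_t.\]
\end{definition}

Changing the weight of one ball from $v_{t-1}$ to $v_t$ increases $z_t$ by one and affects no other surplus. Directly from the definitions,
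\begin{equation}\label{eq:identities}
N_t=dm_t+z_t-z_{t+1},\qquad \sigma_1=F+e\cdot z_k.
\end{equation}
If all surpluses of a filling are non-negative, then for every $j$ its $j$-th heaviest ball is at least as heavy as the $j$-th heaviest of the given balls, and so the problem is feasible. Under \eqref{eq:standing}, every admissible filling therefore satisfies
\begin{equation}\label{eq:zk}
z_k\leq-1,\qquad N_{k-1}\geq d+1+z_{k-1}.
\end{equation}
Let $P$ be the set of bins that contain a ball of weight $u$, and let $\nu=|P|$. By \eqref{eq:zk} we have $\nu\geq2$. Note also that every bin contains a ball lighter than $W$.

Suppose that $\sigma_1\geq b_d(\w)$. We reach a contradiction as follows.
\begin{itemize}
\item[{\bf Step 1.}] The induction hypothesis provides an admissible filling.
\item[{\bf Step 2.}] We choose an admissible filling for which
\[(z_k,\ \nu,\ z_{k-1},\ z_{k-2},\dots,\ z_1)\]
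is lexicographically largest, and call it \defi{extremal}. Extremality bounds the gaps of the individual bins (Section~\ref{sec:local}).
\item[{\bf Step 3.}] We combine these bounds to get $F\leq b_d(\w)+e-1$ (Theorem~\ref{thm:waste}). By \eqref{eq:identities} and \eqref{eq:zk} this gives $\sigma_1<b_d(\w)$.
\end{itemize}

Since $n-1\geq k$, we have $b_d(\w)+d\geq(n-1)(W-1)-(k-2)\geq(n-1)(u-1)$. Thus {\bf Step~1} is a consequence of the next lemma.

\begin{lemma}\label{lem:start}
Assume Theorem~\ref{thm:step} for smaller values of $k$. If $\sigma_1+d\geq(n-1)(u-1)$, then an admissible filling exists.
\end{lemma}

\begin{proof}
Let $\w^*$ be obtained from $\w$ by replacing each entry $W$ with $u$. The problem $\BP(d,\uC;\w^*)$ is $1$-feasible. Its first slack is at least $\sigma_1+d$, hence at least $b_d(\w^*)$ by \eqref{eq:b-bounds}. It is therefore feasible, and a solution is a filling with $z_t=0$ for all $t<k$.
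\end{proof}

\section{Raising and lowering balls}\label{sec:local}

We now carry out {\bf Step 2}. Fix an extremal filling. A \defi{lowering} of a bin replaces some of its balls of weight less than $W$ by lighter balls, with weights among the $v_t$, in such a way that for each $1\leq s<k$ at most $z_s$ balls pass from a weight $\geq v_s$ to a weight $<v_s$. Applying a lowering to a single bin keeps the filling admissible.

\begin{lemma}\label{lem:lower}
Consider a lowering of a bin $A$ that decreases its weight by $\Lambda$.
\begin{enumerate}
\item[(a)] If the lowering leaves untouched some ball of weight $v_t$ in $A$, where $t<k$, as well as all heavier balls, then $g(A)+\Lambda\leq a_{t+1}-1$.
\item[(b)] In all cases $g(A)+\Lambda\leq W-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Otherwise we can apply the lowering and then raise the untouched ball to weight $v_{t+1}$. The new filling is admissible. If $t=k-1$ then $z_k$ has increased. If $t<k-1$ then $\nu$ has not decreased, $z_s$ is unchanged for $s>t+1$, and $z_{t+1}$ has increased. Both outcomes contradict extremality.

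(b) Choose a heaviest ball among those of $A$ that are lighter than $W$, say of weight $v_t$. Exempting it from the lowering decreases $\Lambda$ by at most $v_t$, and then (a) applies. So $g(A)+\Lambda\leq v_t+a_{t+1}-1\leq W-1$.
\end{proof}

For $0\leq t<k$, we say that $A$ is \defi{rich at $t$} if $n_t(A)>z_t$. We also put
\[l_s(A)=\min\{n_s(A),z_s\}\quad(1\leq s\leq k-2),\qquad f(A)=g(A)+\sum_{s=1}^{k-2}a_sl_s(A).\]
Suppose that $A$ contains a ball of weight $v_t$, with $t<k$. The \defi{standard lowering below $v_t$} changes $l_s(A)$ balls from weight $v_s$ to $v_{s-1}$ for each $1\leq s<t$, and changes $\min\{n_t(A)-1,z_t\}$ balls from weight $v_t$ to $v_{t-1}$ (none if $t=0$). Applying Lemma~\ref{lem:lower}(a) to it gives the following.

\begin{corollary}\label{cor:gaps}
Let $A$ be a bin.
\begin{enumerate}
\item[(a)] If $A$ is rich at $t$, then $g(A)+a_tz_t\leq a_{t+1}-1$.
\item[(b)] If $A\in P$, then $f(A)\leq e-1$. If $A$ is rich at $k-1$, then $f(A)+a_{k-1}z_{k-1}\leq e-1$.
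\item[(c)] If $A\notin P$, then $f(A)\leq a_t+a_{t+1}-1$, where $t\leq k-2$ is largest with $n_t(A)>0$. In particular $f(A)\leq u-1$ and $f(A)\leq W-1-(k-2)$.
\end{enumerate}
\end{corollary}

A ball of weight $W$ cannot be raised, so bins with many such balls need a separate argument. This is the reason for including $\nu$ in the definition of extremality. We use the swap from line~17 of \cite[Algorithm~1]{R1}. Fix a bin $H$ for which $n_{k-1}(H)$ is largest, and let $h=n_{k-1}(H)$.

\begin{lemma}\label{lem:exchange}
If $g(A)\geq e$ and $f(A)+n_k(A)\geq W$, then $f(A)+h\leq u+1$.
\end{lemma}

\begin{proof}
By Corollary~\ref{cor:gaps} we have $A\notin P$ and $f(A)\leq u-1$, so we may assume that $h\geq2$. Let $x=v_t<u$ be the largest weight other than $W$ that occurs in $A$, and apply the standard lowering below $x$. As $a_t\leq x$, the new gap $\gamma$ of $A$ satisfies
\[\gamma\geq e\quad\text{and}\quad\gamma\geq f(A)-x.\]
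Let $p\geq0$ be least with $\gamma+pe\geq u-x$. Then $pe\leq u-x$ because $\gamma\geq e$, and $p\leq n_k(A)$ because $\gamma+x+n_k(A)\geq W$.

Suppose that $h\geq p+2$. Swap one ball of weight $x$ and $p$ balls of weight $W$ from $A$ with $p+1$ balls of weight $u$ from $H$. This transfers the weight $u-x-pe\in[0,\gamma]$ from $H$ to $A$. We get an admissible filling with the same $z_k$ in which both $A$ and $H$ contain a ball of weight $u$. Thus $\nu$ has increased, a contradiction.

Hence $0\leq h-2<p$. The minimality of $p$ now gives $f(A)+h-2\leq\gamma+x+(h-2)e\leq u-1$.
\end{proof}

\section{Hall Marriage and the waste}\label{sec:hall}

This section completes {\bf Step 3}, and with it the proof of Theorem~\ref{thm:step}.

\begin{theorem}\label{thm:waste}
Under the assumption \eqref{eq:standing}, an extremal filling has $F\leq b_d(\w)+e-1$.
\end{theorem}

We have to show that either $F\leq b(\w)+e-1$, or
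\begin{equation}\label{eq:goal}
F+d\leq(n-1)(W-1)-(k-2)+(e-1).
\end{equation}
A perfect matching between bins and weights will give the first inequality, and the absence of one will give the second. Since $W-k\geq e-1$, the inequality \eqref{eq:goal} follows from
\begin{equation}\label{eq:strong}
F+d-1\leq2(e-1)+(n-2)(W-1).
\end{equation}

\subsection{Lowering all bins at once}
Fix a bin $H'\in P$ different from $H$. We set aside one ball of weight $u$ in each of these two bins, by defining
\[
l_{k-1}(A)=\begin{cases}\min\{n_{k-1}(A)-1,z_{k-1}\}&\text{if }A\in\{H,H'\},\\ \min\{n_{k-1}(A),z_{k-1}\}&\text{otherwise.}\end{cases}
\]
For $1\leq s\leq k-1$ we let $\eps_s=\sum_Al_s(A)-z_s$.

\begin{lemma}\label{lem:excess}
Suppose that for some $1\leq t\leq k-1$ the numbers $\eps_t,\dots,\eps_{k-1}$ are non-negative and have sum at least $d-1$. Then \eqref{eq:strong} holds.
\end{lemma}

\begin{proof}
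In every bin $A$ and for every $t\leq s<k$, change $l_s(A)$ balls from weight $v_s$ to $v_{s-1}$. Then, for $s=t-1,\dots,1$ in turn, choose anywhere $z_s$ balls of current weight $v_s$ and change their weight to $v_{s-1}$. This is possible, since at that moment at least $N_s+z_{s+1}\geq z_s$ balls have weight $v_s$.

The effect on each individual bin is a lowering, and the total weight removed is at least $\sum_{s<k}a_sz_s+d-1$. Apply Lemma~\ref{lem:lower}(a) to $H$ and $H'$, each of which keeps an untouched ball of weight $u$, and apply Lemma~\ref{lem:lower}(b) to the other $n-2$ bins. Adding these inequalities gives \eqref{eq:strong}.
\end{proof}

\begin{lemma}\label{lem:eps}
If $1\leq s\leq k-2$ and $A$ is rich at $s$, then
\[\eps_s=\sum_{A'\neq A}l_s(A')\geq\max\{0,z_s-z_{s+1}\}.\]
If some bin is rich at $k-1$, then so is $H$, and $\eps_{k-1}=\sum_{A'\neq H}l_{k-1}(A')\geq z_{k-1}$.
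\end{lemma}

\begin{proof}
The equalities hold because a bin that is rich at $s$ has $l_s=z_s$. For the inequalities we use that $\sum_j\min\{x_j,z\}\geq\min\{\sum_jx_j,z\}$ for non-negative $x_j$ and $z$. The bins other than $A$ contain at least $N_s-d\geq z_s-z_{s+1}$ balls of weight $v_s$. By \eqref{eq:zk}, the bins other than $H$ contain at least $z_{k-1}+1$ balls of weight $u$, of which one has been set aside.
\end{proof}

\begin{lemma}\label{lem:no-rich}
If there is an index $1\leq t\leq k-1$ at which no bin is rich, then \eqref{eq:strong} holds.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:excess} with the largest such $t$. If $t=k-1$, then $\eps_{k-1}=N_{k-1}-2-z_{k-1}\geq d-1$ by \eqref{eq:zk}. If $t\leq k-2$, then $\eps_t=N_t-z_t\geq d-z_{t+1}$, and this is positive since some bin is rich at $t+1$. By Lemma~\ref{lem:eps}, the numbers $\eps_{t+1},\dots,\eps_{k-1}$ are non-negative and their sum is at least $z_{t+1}$.
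\end{proof}

\subsection{The matching}

\begin{proof}[Proof of Theorem~\ref{thm:waste}]
By Lemma~\ref{lem:no-rich}, we may assume that at each $1\leq t\leq k-1$ some bin is rich. Form a bipartite graph between the $n$ bins and $n$ \defi{slots}, of which $m_t$ are labelled $t$. Join a bin $A$ to the slots labelled $t<k$ if it is rich at $t$, and to the slots labelled $k$ if $g(A)\leq e-1$. If there is a perfect matching, then Corollary~\ref{cor:gaps}(a) gives
\begin{equation}\label{eq:matched}
F\leq\sum_Ag(A)+\sum_{t=1}^{k-1}m_ta_tz_t\leq\sum_{t=0}^{k-1}m_t(a_{t+1}-1)+m_k(e-1)=b(\w)+e-1.
\end{equation}

Otherwise, Hall's Marriage Theorem \cite{Hall} gives a set $U$ of bins such that the set $R$ of labels of its neighbors satisfies $\sum_{t\in R}m_t\leq|U|-1$. Write $n_t(U)=\sum_{A\in U}n_t(A)$. For $1\leq t\leq k-2$, Lemma~\ref{lem:eps} shows that
\[n_t(U)\leq N_t\leq dm_t+\eps_t\ \text{ if }t\in R,\qquad n_t(U)=\sum_{A\in U}l_t(A)\leq\eps_t\ \text{ if }t\notin R.\]
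Moreover $n_0(U)\leq dm_0$, and $n_0(U)=0$ if $0\notin R$. Put $E=\eps_1+\cdots+\eps_{k-2}\geq0$. Counting the $d|U|$ balls in $U$, we obtain
\begin{equation}\label{eq:count}
d+d\sum_{t\in R,\ t\geq k-1}m_t\leq E+n_{k-1}(U)+n_k(U).
\end{equation}

\noindent{\bf Case 1:} $k\in R$. If $k-1\in R$, we use
\[n_{k-1}(U)+n_k(U)\leq d(m_{k-1}+m_k)+z_{k-1}\leq d(m_{k-1}+m_k)+\eps_{k-1}.\]
If $k-1\notin R$, then $H\notin U$ and $n_{k-1}(U)\leq1+\sum_{A\in U}l_{k-1}(A)\leq1+\eps_{k-1}$, while $n_k(U)\leq dm_k-1$. Either way \eqref{eq:count} gives $E+\eps_{k-1}\geq d$, and Lemma~\ref{lem:excess} applies with $t=1$.

\noindent{\bf Case 2:} $k\notin R$. All bins in $U$ have gap at least $e$, so $U\cap P=\emptyset$ and \eqref{eq:count} becomes $d\leq E+n_k(U)$. By Corollary~\ref{cor:gaps}(b),
\begin{equation}\label{eq:F-f}
F+E\leq a_{k-1}z_{k-1}+\sum_Af(A)\leq\nu(e-1)+\sum_{A\notin P}f(A).
\end{equation}
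If $f(A)+n_k(A)\leq W-1$ for all $A\in U$, then Corollary~\ref{cor:gaps}(c) gives $F+d\leq\nu(e-1)+(n-\nu)(W-1)$. This implies \eqref{eq:strong}, as $\nu\geq2$.

Otherwise, Lemma~\ref{lem:exchange} gives a bin $A\in U$ with $f(A)+h\leq u+1$. Since $d+1\leq N_{k-1}\leq\nu h$, we deduce from \eqref{eq:F-f} that
\begin{equation}\label{eq:last}
F+d\leq(W-1)+(\nu-1)(e-1+h)+\sum_{A'\notin P\cup\{A\}}f(A').
\end{equation}
As $f(A)\geq1$ we have $e-1+h\leq W-1$. The right side of \eqref{eq:last} is thus a sum of $n-1$ terms, each at most $W-1$, and to prove \eqref{eq:goal} it suffices to save $k-2$ in total. If the last sum is non-empty, any one of its terms achieves this by Corollary~\ref{cor:gaps}(c).

If it is empty, then $\nu=n-1$, $U=\{A\}$ and $R=\emptyset$. The bin $A$ contains a ball of some weight $v_t$ with $t\leq k-2$, and it is not rich at $t$. Hence $t\geq1$ and $l_t(A)\geq1$, so $f(A)\geq2$ and $e-1+h\leq W-2$. We save $\nu-1=n-2\geq k-2$, as required.
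\end{proof}

\begin{example}
In Example~\ref{ex:sharp}, suppose that $d\geq W-1$. The extremal filling has $d-1$ balls of weight $W$ and one of weight $1$ in the first bin. Every other bin has $W-1$ balls of weight $1$, and its remaining balls have weight $0$. Here $z_1=(n-1)(W-1)-d\geq W-1$, so no bin is rich at $1$. The waste is $F=W-2+z_1$, and equality holds in \eqref{eq:strong}.
\end{example}

\section{Optimality of the constant $b(\w)$}\label{sec:optimality}

We now take $d\gg0$ and decide whether a problem with $\sigma_1=b(\w)-1$ can be infeasible while satisfying the other inequalities in \eqref{eq:raicu}. Observe that $\kappa_t$, when finite, is a positive multiple of $a_{t+1}$. Observe also that
\begin{equation}\label{eq:kappa}
\kappa_t>a_{t+1}\quad\Longrightarrow\quad a_{t+2}=a_{t+1},\ \text{ or }\ m_{t+1}=1\text{ and }a_{t+2}>a_{t+1}.
\end{equation}

\subsection{A family of infeasible problems}\label{subsec:construction}
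Let $k\geq1$. Choose non-negative integers $c_0=0,c_1,\dots,c_{k-1}$ such that
\begin{equation}\label{eq:c}
\text{if $1\leq t\leq k-2$ and $c_t>0$, then $c_{t+1}=0$ and $(c_t+1)a_{t+1}\leq\kappa_t$.}
\end{equation}
Take $m_t$ bins of \defi{type} $t$ for each $0\leq t\leq k$. For a bin $A$ of type $t<k$ let $x_A=c_t$, except that one bin of type $k-1$ has $x_A=c_{k-1}+m_k-1$. For each $t\geq1$ let one bin of type $t$ have $y_A=m_{t-1}c_{t-1}$, and let $y_A=0$ for all other bins. Give a bin of type $t$ the capacity
\[
C_A=\begin{cases}dv_t+a_{t+1}(x_A+1)-a_ty_A-1&\text{if }t<k,\\ dv_k-a_ky_A-1&\text{if }t=k.\end{cases}
\]
Let $\uC$ list these capacities in non-increasing order. For $d\gg0$, the $i$-th bin has type $t$ exactly when $w_i=v_t$. When all $c_t$ vanish this is the tuple $\uC^{\circ}$ of \cite[Section~6]{R1}. The general case extends the modification made in \cite[Example~7.2]{R1}.

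\begin{proposition}\label{prop:construction}
For $d\gg0$ the problem $\BP(d,\uC;\w)$ is infeasible and $\sigma_1=b(\w)-1$. If $i>1$ and $w_i=v_t$, then $\sigma_i\geq b(\w^{\geq i})$ provided that $t\in\{0,k\}$ or
\begin{equation}\label{eq:c-large}
m_t\bigl((c_t+1)a_{t+1}-1\bigr)\geq(m_t-1)(a_t-1).
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta_t=\sum_{s=1}^tm_{s-1}(a_s-1)$. The terms involving the $c_t$ cancel in $\sigma_1$, which leaves $\sigma_1=\beta_k+a_k(m_k-1)-m_k=b(\w)-1$. Let $i>1$. If $t=k$ then $\sigma_i>\sigma_1$, so $\sigma_i\geq b(\w)\geq b(\w^{\geq i})$. If $t=0$ then $\sigma_i\geq0=b(\w^{\geq i})$. In the other cases let $j$ be the multiplicity of $v_t$ in $\w^{\geq i}$. Then
\[\sigma_i\geq\beta_t+j\bigl((c_t+1)a_{t+1}-1\bigr)\geq\beta_t+(j-1)(a_t-1)=b(\w^{\geq i}),\]
since the middle inequality is linear in $j$ and holds for $j=1$ and $j=m_t$.

Suppose that the problem has a solution, and let $X_t$ be the sum of the $x_A$ over the bins of type $t$. Say that the solution \defi{splits at $t$} if the bins of type less than $t$ contain precisely the balls lighter than $v_t$, and $y_A=0$ for all bins of type $t$. It splits at $0$. Let $t\leq k-1$ be largest such that it splits at $t$.

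\noindent{\bf Case 1:} $t=k-1$. The bins of type $k-1$ hold at most $X_{k-1}$ balls of weight $v_k$. A bin $A$ of type $k$ needs at least $y_A+1$ balls of weight $v_{k-1}$, which makes $X_{k-1}+1$ in total. These two counts of balls have to be equal, a contradiction.

\noindent{\bf Case 2:} $t\leq k-2$ and $c_t=0$. The bins of type $t$ have capacity $dv_t+a_{t+1}-1$, so they hold only balls of weight $v_t$. The solution then splits at $t+1$, a contradiction.

\noindent{\bf Case 3:} $t\leq k-2$ and $c_t>0$. We claim that the bins of types $t$ and $t+1$ hold at most $X_{t+1}$ balls of weight $\geq v_{t+2}$. Suppose that they hold more, and give all such balls the weight $v_{t+2}$. At most $dm_t$ balls have weight $v_t$, so these bins now weigh at least $d(m_tv_t+m_{t+1}v_{t+1})+(X_{t+1}+1)a_{t+2}$ in total. The sum of their gaps is therefore less than
\begin{equation}\label{eq:forced}
m_t(a_{t+1}-1)+(m_{t+1}-1)(a_{t+2}-1).
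\end{equation}
On the other hand, every ball in a bin of type $t$ has weight congruent to $v_t$ modulo $a_{t+1}$. This is clear if $a_{t+1}\mid a_{t+2}$. If not, then $\kappa_t<a_{t+1}+a_{t+2}$, and by \eqref{eq:c} the bin has no room for a ball of weight $v_{t+2}$. Each bin of type $t$ thus has gap at least $a_{t+1}-1$. If $m_{t+1}\geq2$ then $a_{t+2}=a_{t+1}$ by \eqref{eq:kappa}, and the same congruence shows that each bin of type $t+1$ has gap at least $a_{t+2}-1$. So the sum of the gaps is at least \eqref{eq:forced}, which proves the claim.

Now $c_{t+1}=0$. If $t+2<k$, then $X_{t+1}=0$ and the solution splits at $t+2$, a contradiction. If $t+2=k$, then $X_{t+1}=m_k-1$. Some bin of type $k$ then holds $d$ balls of weight $v_k$, which exceeds its capacity.
\end{proof}

\subsection{Obstructed indices}

In the opposite direction we prove the following.

\begin{proposition}\label{prop:obstructed}
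Let $t$ be obstructed, let $i$ be the least index with $w_i=v_t$, and let $d$ be sufficiently large in terms of $\w$. If $\BP(d,\uC;\w)$ is $1$-feasible, $\sigma_1=b(\w)-1$ and $\sigma_i\geq b(\w^{\geq i})$, then it is feasible.
\end{proposition}

For the rest of this section we suppose that the hypotheses hold but the problem is infeasible, so that \eqref{eq:standing} is in force. Put $a_{k+1}=a_k$. Assign types to the bins, with $m_s$ bins of type $s$ for each $0\leq s\leq k$. We call a filling \defi{$r$-critical} for this assignment if $(z_1,\dots,z_k)=(0,\dots,0,-1)$, and every bin of type $s$ has gap exactly $a_{s+1}-1$ and contains at least $r$ balls of weight $v_s$.

\begin{lemma}\label{lem:critical}
If $d$ is large in terms of $r$ and $\w$, then some assignment of types has an $r$-critical filling.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:start} there is an extremal filling. Put $M=b(\w)+e-1$. Theorem~\ref{thm:waste} gives $F\leq M$, while $F+ez_k=\sigma_1=M-e$. Hence $z_k=-1$ and $F=M$. In particular $z_s\leq M$ and $N_s\leq dm_s+M+1$ for all $s$.

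Let $r'=r+M+W$, and join a bin $A$ to the $m_s$ slots labelled $s$ when $n_s(A)\geq r'$. If a set of bins violated Hall's condition, counting its balls would give $d\leq(k+1)(M+1+nr')$. For larger $d$ there is a perfect matching, and we use it to define the types.

A bin of type $s<k$ is rich at $s$. A bin of type $k$ has gap at most $e-1$, since otherwise Lemma~\ref{lem:exchange} would give $h\leq u$, whereas $h\geq r'$. So \eqref{eq:matched} applies, and it is an equality throughout. This means that $m_sz_s=z_s$ for $s<k$, that $g(A)+a_sz_s=a_{s+1}-1$ for every bin of type $s<k$, and that $g(A)=e-1$ for every bin of type $k$. To finish, change $z_s$ balls from weight $v_s$ to $v_{s-1}$ in each bin of type $s$, for $1\leq s<k$.
\end{proof}

We fix these types. Each swap below removes at most $W$ balls from a bin, and the number of swaps is bounded in terms of $\w$. We therefore start with $r$ sufficiently large and speak simply of \defi{critical} fillings. All our contradictions come from the next lemma. When we apply it, the bins $A_j$ with $j>s$ are always bins of type $j$.

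\begin{lemma}\label{lem:cascade}
Let $s<k$. A filling with $(z_1,\dots,z_k)=(0,\dots,0,-1)$ cannot have distinct bins $A_s,\dots,A_{k-1}$ such that
\[n_s(A_s)\geq1,\quad g(A_s)\geq a_{s+1},\qquad\text{and}\qquad n_j(A_j)\geq2,\quad g(A_j)\geq a_{j+1}-1\quad\text{for }s<j<k.\]
\end{lemma}

\begin{proof}
In $A_s$, raise a ball from weight $v_s$ to $v_{s+1}$. In each later $A_j$, replace two balls of weight $v_j$ by balls of weights $v_{j-1}$ and $v_{j+1}$. The capacities are respected and all surpluses become zero, so the problem is feasible.
\end{proof}

\begin{lemma}\label{lem:moves}
Consider a critical filling, and indices $s,j$ with $j\geq s+2$.
\begin{enumerate}
\item[(a)] Suppose that a bin $A$ of type $s$ contains a ball of weight $v_j$. Then $a_{s+1}\mid v_j-v_s$. Moreover, one swap gives a critical filling in which this ball lies in a bin of type $s+1$, and in which $n_{s+1}(A)$ has increased.
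\item[(b)] If a bin of type $j$ contains a ball of weight $v_s$, then $a_{s+2}\mid a_{s+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $B$ have type $s+1$, and let $p=\lceil(v_j-v_{s+1})/a_{s+1}\rceil$. Swap the given ball and $p$ balls of weight $v_s$ from $A$ with $p+1$ balls of weight $v_{s+1}$ from $B$. This transfers the weight $\delta=pa_{s+1}-(v_j-v_{s+1})\in[0,a_{s+1}-1]$ from $B$ to $A$, so the capacities are respected. If $\delta>0$, then $B$ now has gap at least $a_{s+2}$, which contradicts Lemma~\ref{lem:cascade}. Hence $\delta=0$, and both assertions follow.

(b) Let $B$ be the given bin, let $A$ have type $j-1$, and let $p=\lceil(v_{j-1}-v_s)/a_j\rceil$. Swap the given ball and $p$ balls of weight $v_j$ from $B$ with $p+1$ balls of weight $v_{j-1}$ from $A$. This transfers the weight $\delta=pa_j-(v_{j-1}-v_s)\in[0,a_j-1]$ from $B$ to $A$. If $\delta>0$, then $B$ has gap at least $a_{j+1}$. This contradicts Lemma~\ref{lem:cascade}, applied to a ball of $B$ of weight $v_j$ if $j<k$, and of weight $v_{k-1}$ if $j=k$. So $\delta=0$, the new filling is critical, and the given ball lies in a bin of type $j-1$. Repeating, we arrive at $j=s+2$, where $\delta=0$ says that $a_{s+2}\mid a_{s+1}$.
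\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:obstructed}]
Since $t$ is obstructed, $\kappa_t$ is finite and $a_t>a_{t+1}$. Let $q=\kappa_t/a_{t+1}$.

We first show that in a critical filling no bin of type less than $t$ contains a ball of weight $\geq v_t$. Otherwise, Lemma~\ref{lem:moves}(a) lets us move such a ball into a bin of type $t-1$. After one more application if necessary, that bin contains a ball of weight exactly $v_t$. Its gap is $a_t-1\geq a_{t+1}$, contradicting Lemma~\ref{lem:cascade}. As $z_t=0$, the bins of type less than $t$ hold precisely the balls lighter than $v_t$. Their total capacity is therefore $\sum_{s<t}m_s(dv_s+a_{s+1}-1)$.

The bins of type at most $t$ have total capacity at least $|\uC^{\geq i}|$. Writing $C_A$ for the capacity of $A$, we get from $\sigma_i\geq b(\w^{\geq i})$ that
\[\sum_{A\text{ of type }t}(C_A-dv_t)\geq(m_t-1)(a_t-1)>m_t(\kappa_t-1).\]
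So some bin $A$ of type $t$ has $C_A\geq dv_t+qa_{t+1}$. Its gap is $a_{t+1}-1$, and its weight is congruent to $dv_t$ modulo $a_{t+1}$ by Lemma~\ref{lem:moves}(a). Hence its weight is at least $dv_t+qa_{t+1}$. As long as $n_{t+1}(A)<q$, it must contain a ball heavier than $v_{t+1}$. After at most $q$ applications of Lemma~\ref{lem:moves}(a), we may thus assume that $n_{t+1}(A)\geq q\geq1$.

Lemma~\ref{lem:cascade} now forces $g(A)=a_{t+1}-1<a_{t+2}$. Since $\kappa_t$ is finite, we conclude that $a_{t+1}<a_{t+2}$. As $N_t=dm_t$, at least $q$ balls of weight $v_t$ lie outside the bins of type $t$. None lies in a bin of smaller type, and by Lemma~\ref{lem:moves}(b) none lies in a bin of type $\geq t+2$. Let $B$ be a bin of type $t+1$ that contains one of them.

\noindent{\bf Case 1:} $m_{t+1}\geq2$. We have $g(B)=a_{t+2}-1\geq a_{t+1}$. This contradicts Lemma~\ref{lem:cascade}, with $A_t=B$ and with $A_{t+1}$ another bin of type $t+1$.

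\noindent{\bf Case 2:} $m_{t+1}=1$. Now $n_t(B)\geq q$ and $(q-1)a_{t+1}<a_{t+2}<qa_{t+1}$. Swap $q-1$ balls of weight $v_{t+1}$ from $A$ with $q-1$ balls of weight $v_t$ from $B$. The capacity of $B$ is respected. The bin $A$ still contains a ball of weight $v_{t+1}$, and its gap is $qa_{t+1}-1\geq a_{t+2}$. This contradicts Lemma~\ref{lem:cascade} once more.
\end{proof}

\section{The proof of the feasibility criteria}\label{sec:criteria}

We abbreviate the truncated problem $\BP(d,\uC^{\geq i};\w^{\geq i})$ by $\BP_i$. Its first slack is $\sigma_i$. The problem $\BP_n$ is trivially $1$-feasible. If $\BP_{i+1}$ is feasible then $\BP_i$ is $1$-feasible, because we can put $d$ balls of weight $w_i$ into the new bin.

\subsection{Sufficiency}

Assume \eqref{eq:main}. We show by descending induction on $i$ that $\BP_i$ is feasible. By the preceding remark it is $1$-feasible. If $C_i\geq dw_i$ it is then feasible, and otherwise Theorem~\ref{thm:step} applies.

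If $k\geq1$, the first inequality in \eqref{eq:b-bounds} gives
\[b_d(\w)\leq b(\w)+\max\{0,\ (n-2)(W-1)+1-d\}.\]
The condition \eqref{eq:threshold} passes to all non-constant truncations of $\w$, so it implies that $b_d(\w^{\geq i})=b(\w^{\geq i})$ for all $i$. This proves the sufficiency statements in Theorem~\ref{thm:main}.

For Theorem~\ref{thm:optimal}(a) we use the same induction. The only case not covered by Theorem~\ref{thm:step} is when $i\in J(\w)$ and $\sigma_i=b(\w^{\geq i})-1$. Let $t$ be the least obstructed index. As $w_i\geq v_{t+2}$, it is also obstructed for $\w^{\geq i}$. The inequalities in \eqref{eq:raicu} that correspond to the weight $v_t$ have not been relaxed, so Proposition~\ref{prop:obstructed} shows that $\BP_i$ is feasible.

\begin{proposition}\label{prop:balanced}
If $\w$ is balanced and $d\geq n-1$, then $\BP(d,\uC;\w)$ is feasible if and only if $\sigma_i\geq0$ for all $i$. For $n\geq3$ the bound $n-1$ cannot be lowered.
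\end{proposition}

\begin{proof}
The last assertion is Example~\ref{ex:sharp} with $W=2$. For the first, it suffices to show that a $1$-feasible problem with $\sigma_1\geq0$ is feasible. We use induction on $k$, the case $k\leq1$ being part of Theorem~\ref{thm:step}. Suppose that \eqref{eq:standing} holds. The tuple $\w^*$ in the proof of Lemma~\ref{lem:start} is balanced, so by induction there is an admissible filling. Take an extremal one. By Lemma~\ref{lem:lower}(a) all its gaps vanish.

Suppose that $z_t>0$ for some $t<k$, and take $t$ largest. By the same lemma, a bin that contains a ball of weight $v_t$ contains no other ball with weight in $[v_t,u]$. If $t=k-1$ this gives $d+2\leq N_t\leq n$, and if $t<k-1$ it gives $d+1\leq N_t\leq n-\nu\leq n-2$. Both are impossible. Hence $F=0$ and $\sigma_1=z_k<0$, a contradiction.
\end{proof}

\subsection{Sharpness}\label{subsec:sharpness}

Example~\ref{ex:sharp} proves Theorem~\ref{thm:main}(a) for $d\leq(n-2)(W-1)$. For larger $d$ take $\uC=(dW-1,\,d+W-2,\,0^{n-2})$. Then $\sigma_1=W-3=b_d(\w)-1$, and $C_i\geq dw_i$ for $i\geq2$. The last $n-2$ bins use up the balls of weight $0$, after which the second bin has no room for a ball of weight $W$. So the problem is infeasible.

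For Theorem~\ref{thm:main}(b), apply Proposition~\ref{prop:construction} to $\w^{\geq i}$ with all $c_t=0$, and choose $C_1=\cdots=C_{i-1}$ very large. We have $C_j\geq dw_j$ whenever $w_j<w_i$. Therefore \eqref{eq:main} fails only at the index $i$, and there by exactly one. The full problem is infeasible: from a solution we would get a solution of $\BP_i$, by replacing the balls in the last $n-i+1$ bins, in order of weight, with the $d(n-i+1)$ lightest balls.

For Theorem~\ref{thm:optimal}(b), note that $\w^{\geq i}$ has no obstructed index. Choosing $C_1,\dots,C_{i-1}$ as above, we may assume that $i=1$. For $1\leq t\leq k-1$, let $c_t\geq0$ be the least integer that satisfies \eqref{eq:c-large}. If $t\leq k-2$, then $(c_t+1)a_{t+1}\leq\kappa_t$ since $t$ is not obstructed. If in addition $c_t>0$, then $a_{t+2}\geq a_{t+1}$ by \eqref{eq:kappa}, and so $c_{t+1}=0$. Thus \eqref{eq:c} holds, and Proposition~\ref{prop:construction} provides the required capacities. This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:optimal}.

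\subsection{Regularity of powers}

\begin{proof}[Proof of Corollary~\ref{cor:reg}]
A $d$-regular bipartite multigraph is a union of $d$ perfect matchings. The exponent vectors of the products of $d$ generators of $I_{\w}$ are therefore exactly the vectors of bin weights of the distributions of our balls, $d$ to a bin. In this language, Definition~1.1 and the Theorem on Regularity and Projective Dimension of \cite{R2} say the following: $\reg(I_{\w}^d)$ is the maximum of $|\uC|+i$ over all $1\leq i\leq n$ and all non-negative $\uC$ with $C_1=\cdots=C_i$ for which $\BP(d,\uC;\w)$ is $i$-feasible but not $(i-1)$-feasible.

For such a pair, $\BP_i$ is $1$-feasible but not feasible \cite[Lemma~7.1]{R1}. Hence $C_i\leq dw_i-1$, and $\sigma_i\leq b_d(\w^{\geq i})-1$ by Theorem~\ref{thm:step}. It follows that
\[|\uC|+i\leq(i-1)dw_i+d|\w^{\geq i}|+b_d(\w^{\geq i}).\]
If $w_i=w_1$, the right side is at most $d|\w|+b_d(\w)$. If $w_i<w_1$, then by \eqref{eq:b-bounds} it is at most $d|\w|-d+(n-2)(W-1)$, which is again at most $d|\w|+b_d(\w)$.

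For the lower bounds we take $i=1$. When $\w=(W,1,0^{n-2})$, the problems used for Theorem~\ref{thm:main}(a) are $1$-feasible and infeasible, and have $\sigma_1=b_d(\w)-1$. For general $\w$ and $d\geq n$, \cite[Theorem~1.11]{R1} gives a $1$-feasible, infeasible problem with $\sigma_1=b(\w)-1$.
\end{proof}

\section{Open questions}\label{sec:open}

The bound \eqref{eq:threshold} is exact as a function of $n$ and $W$, but we have not determined the threshold of each individual tuple $\w$. Both Example~\ref{ex:sharp} and Proposition~\ref{prop:balanced} are consistent with the following refinement.

\begin{question}
Do the conditions \eqref{eq:raicu} imply feasibility whenever $d>(n-2)\cdot\max_ta_t$?
\end{question}

Theorem~\ref{thm:optimal} identifies the constants in \eqref{eq:raicu} that can be lowered, but in general it does not say by how much. This is part of \cite[Question~8.3]{R1}, which remains open.

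\begin{problem}
When $\w$ has an obstructed index, find the minimal tuples $(b_1,\dots,b_n)$ with $b_i\leq b(\w^{\geq i})$ for which the conditions $\sigma_i\geq b_i$ imply feasibility for $d\gg0$, keeping $b_i=0$ when $w_i=w_n$.
\end{problem}

\begin{thebibliography}{Hall}

\bibitem[GR]{GR} M.~X. Goemans and T.~Rothvoss, \emph{Polynomiality for bin packing with a constant number of item types}, J. ACM \textbf{67} (2020), no.~6.

\bibitem[Hall]{Hall} P.~Hall, \emph{On representatives of subsets}, J. London Math. Soc. \textbf{10} (1935), 26--30.

\bibitem[HS]{HS} D.~S. Hochbaum and R.~Shamir, \emph{Strongly polynomial algorithms for the high multiplicity scheduling problem}, Oper. Res. \textbf{39} (1991), 648--653.

\bibitem[HK]{HK} S.~Hoory and D.~Kotlar, \emph{Solvable and unsolvable instances of the equal sum partition problem}, arXiv:2605.06071 (2026).

\bibitem[KK]{KK} T.~Koana and S.~Kumabe, \emph{High-multiplicity bin packing is FPT}, arXiv:2609.16923 (2026).

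\bibitem[R1]{R1} C.~Raicu, \emph{Feasibility criteria for high-multiplicity partitioning problems}, arXiv:1909.02155 (2019).

\bibitem[R2]{R2} C.~Raicu, \emph{Regularity of $\mathfrak{S}_n$-invariant monomial ideals}, arXiv:1909.04650 (2019).

\end{thebibliography}

\end{document}
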